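\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Saddle Points of EM and the Convergence Rate of Gibbs Samplers\\ for Bayesian Models with Latent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In large samples, the convergence rate of a data augmentation (DA) algorithm is commonly approximated by the fraction of missing information at the posterior mode, which is the local rate of the corresponding EM algorithm. The limit of the rate is determined here, and the approximation turns out to be only one of its terms. Every other fixed point of EM contributes the reciprocal of its unstable Jacobian, no matter how little posterior mass lies near it. The limit is also found for the hybrid scan Gibbs sampler, where it involves a product of random matrices, and for the systematic scan, where the whole spectrum is shown to converge. Provided that these chains are not slow at infinity, their spectral gaps stay away from zero exactly when all of the other fixed points are strict saddles. The symmetric two-component normal mixture is then analyzed in any dimension $d=o(n)$. The DA algorithm has an exponentially small gap. Adding a label switching sandwich step gives a rate that converges to $1/(1+|\mu|^2)$, where $\pm\mu$ are the true means. For every $\mu\neq0$, this is strictly larger than the fraction of missing information.
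\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\pi(\theta)$ be a posterior density on an open subset of $\R^d$, and let $z$ be latent data, so that $\pi(\theta)$ is the marginal of a joint density $\pi(\theta,z)$. The data augmentation (DA) algorithm of \citet{tw} has Markov transition density
\[
k(\theta,\theta')=\int\pi(\theta'|z)\,\pi(z|\theta)\,dz\;.
\]
Its \emph{convergence rate}, $\rho$, is the norm of its Markov operator on $L^2_0$, the square integrable functions with posterior mean zero. The same latent data define an EM algorithm \citep{dlr}. At a fixed point, the EM map has Jacobian matrix $(J+M)^{-1}M$, where $J$ is the observed information and $M$ is the missing information. The largest eigenvalue of this matrix at the posterior mode is the \emph{fraction of missing information}.

For Gaussian models, $\rho$ equals the fraction of missing information. Since posteriors are nearly Gaussian in large samples, the two have long been treated as approximately equal \citep{liu,sr}, and this is a basic tool for designing augmentation schemes \citep{mvd,vdm}. However, an operator norm also involves functions that live where the posterior has almost no mass, and a Gaussian approximation says nothing about them.

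An example shows what can happen. Let $y_1,\dots,y_n$ be a sample from $\frac12\mathrm N(\mu,I_d)+\frac12\mathrm N(-\mu,I_d)$, and let the latent data be the component labels. The DA chain rarely moves between the two mirror image modes. The usual remedy is to switch all of the labels with probability $1/2$ at each iteration, which is a \emph{sandwich step} in the sense of \citet{hm}. The fraction of missing information is at most $e^{-|\mu|^2/2}$. Nevertheless, we prove that the rate of the sandwich algorithm converges to $1/(1+|\mu|^2)$. The reason is that EM has a fixed point at the origin, where it expands one direction by the factor $1+|\mu|^2$.

This is an instance of a general formula. Let $\hat\theta$ be the limiting mode, and let $\lambda_1(\theta^*)\ge\dots\ge\lambda_d(\theta^*)$ be the eigenvalues of the Jacobian of the limiting EM map at a fixed point $\theta^*$. We show that, under regularity conditions, the rate of DA based on $n$ observations satisfies
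\begin{equation}
\label{eq:main}
\lim_{n\to\infty}\rho_n=\max\bigg\{\lambda_1(\hat\theta),\ \max_{\theta^*\ne\hat\theta}\ \prod_{l:\,\lambda_l(\theta^*)>1}\frac1{\lambda_l(\theta^*)}\bigg\}\;.
\end{equation}
A second local mode gives an empty product, and hence the limit 1. A saddle point gives a number below 1, which may exceed the first term.

It is often impractical to draw all of $\theta$ at once. Suppose that $\theta=(\theta_1,\dots,\theta_s)$, and fix positive selection probabilities $r_1,\dots,r_s$ that sum to one. The \emph{hybrid scan} (HS) Gibbs sampler of \citet{bhjk} moves as follows.

\medskip\hrule\medskip
\noindent One iteration of the HS Gibbs sampler:
\begin{enumerate}
\item Draw $z\sim\pi(z|\theta)$ and, independently, choose the index $j$ with probability $r_j$.
\item Replace $\theta_j$ by a draw from $\pi(\theta_j|\theta_{-j},z)$.
\end{enumerate}
\hrule\medskip

\noindent The systematic scan (SS) Gibbs sampler instead updates $\theta_1,\dots,\theta_s$ in turn after drawing $z$. Both reduce to DA when $s=1$. We obtain the analogue of \eqref{eq:main} for each of them.

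Much of the existing theory for these algorithms is qualitative. \citet{bhjk} prove geometric ergodicity for particular models, and show that positive sandwich steps cannot increase the rate. Whether a spectral gap exists does not depend on the scan \citep{clm,mh}. Exact rates are known for Gaussian targets \citep{amit,rs}, and bounds that are stable in $n$ are known for certain log-concave models, such as probit regression \citep{qh,az26}. The closest general results are those of \citet{kam} and \citet{az24}, who use Bernstein--von Mises approximations to study chains with good starting distributions. \citet{az24} point out that such approximations do not give convergence of the spectral gap. To our knowledge, no general limit theorem for the gap was available.

Formula \eqref{eq:main} has relatives in other fields. The low-lying spectrum of a semiclassical Schr\"odinger operator is assembled from quadratic approximations at the wells of its potential \citep{simon}, and we borrow the localization formula used there. See \citet{bhm} for related results on random walks. Unstable Jacobians govern escape rates for randomly perturbed dynamical systems \citep{kifer}, and the trace calculation in Appendix~\ref{app:ss} is of a kind that goes back to \citet{ruelle}. What brings these ideas to bear on Gibbs samplers is Lemma~\ref{lem:geo} below. It converts a one-step approximation in total variation into an approximation in operator norm, without any comparison of stationary distributions.

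Section~\ref{sec:general} contains the general results, together with a class of models to which they apply. The normal mixture, with dimension growing with $n$, is the subject of Section~\ref{sec:mix}. Section~\ref{sec:disc} is a discussion. All proofs are in the Appendices.

\section{The Convergence Rate in Large Samples}
\label{sec:general}

In this section, $d$ is fixed, $\Theta=\Theta_1\times\dots\times\Theta_s\subset\R^d$ is open, and the posterior is $\pi_n\propto e^{-nu_n}$. We assume the following throughout.
\begin{enumerate}
\item[(A1)] Each $u_n$ is twice continuously differentiable. It converges to a function $u$, together with its first two derivatives, uniformly on compact sets.
\end{enumerate}
Write $J=\nabla^2u$, let $J_{jj}$ be its $j$th diagonal block, and let $\nabla_j$ be the gradient in $\theta_j$.

In large samples, a Gibbs update is a step of EM plus Gaussian noise. To make this precise, let $K_n$ be Markov kernels that move only block $j$, and have a density in that block. We say that $K_n$ \emph{tracks} maps $F_n$, which also move only block $j$, if two conditions hold. First, on each compact set, the $F_n$ are defined for large $n$, have a common Lipschitz constant, and converge uniformly to a map $F:\Theta\to\Theta$. Second, if $\theta_n\to\theta\in\Theta$ and $\theta'\sim K_n(\theta_n,\cdot)$, then block $j$ of $\sqrt n\,(\theta'-F_n(\theta_n))$ converges in total variation to $\mathrm N(0,\Sigma(\theta))$, with $\Sigma(\theta)\succ0$. The block may be the whole vector.

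\subsection{The hybrid scan and sandwich algorithms}

Let $K_n=\sum_jr_jK_{n,j}$, where $K_{n,j}$ draws $z$ and then updates $\theta_j$, possibly with a sandwich step in between.
\begin{enumerate}
\item[(A2)] Each $K_{n,j}$ is reversible with respect to $\pi_n$, is positive semidefinite, and tracks maps $F_{n,j}$, with limit $F_j$ and covariance $\Sigma_j$.
\end{enumerate}
Let $\F$ be the set of common fixed points of $F_1,\dots,F_s$. The next condition is the usual local description of EM, in which $M_j$ and $D_j$ are the missing and the complete information for block $j$.
\begin{enumerate}
\item[(A3)] At each $\theta^*\in\F$ there are matrices $M_j\succeq0$ such that $D_j=J_{jj}+M_j\succ0$ and $\Sigma_j=D_j^{-1}(D_j+M_j)D_j^{-1}$. If $\theta_n\to\theta^*$, then block $j$ of $F_{n,j}(\theta_n)-\theta_n$ equals $-(D_j^{-1}+o(1))\nabla_ju_n(\theta_n)$.
\end{enumerate}
In particular, $\nabla u=0$ on $\F$.

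To allow for label switching, let $\Gamma$ be a finite group of orthogonal maps of $\Theta$ that preserve $\pi_n$ and commute with $K_n$. Let $\rho_n$ be the norm of $K_n$ on the $\Gamma$-invariant functions in $L^2_0$. This is the rate of the algorithm that applies a uniformly chosen element of $\Gamma$ after each iteration. If $\Gamma$ is trivial, it is the rate of $K_n$.
\begin{enumerate}
\item[(A4)] There is a point $\hat\theta\in\F$, with $J(\hat\theta)\succ0$ and trivial stabilizer in $\Gamma$, such that $\pi_n(O)\to1$ for each neighborhood $O$ of $\Gamma\hat\theta$. Moreover, each $\theta^*\in\F$ is the limit of points $\theta_n$ with $\sqrt n\,\nabla u_n(\theta_n)\to0$.
\end{enumerate}
The last requirement is automatic if $J(\theta^*)$ is nonsingular, or if $\theta^*$ is a strict local minimum of $u$.

The limit of $\rho_n$ is built from three quantities. Let $E_j$ be the matrix that embeds block $j$ in $\R^d$. At a point of $\F$, the Jacobian of $F_j$ is $\Lambda_j=I-E_jD_j^{-1}E_j^TJ$. The contribution of the mode is
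\[
\hat\rho=\lambda_{\max}\Big(\sum_jr_j\Lambda_j\Big)=1-\lambda_{\min}\big(\diag(r_jD_j^{-1})\,J\big)\;,
\]
evaluated at $\hat\theta$. Next, fix $\theta^*\in\F$, let $j_1,j_2,\dots$ be independent indices with distribution $(r_j)$, and set
\[
\Omega_0=I,\qquad \Omega_t=\Lambda_{j_t}\Omega_{t-1}\Lambda_{j_t}^T+E_{j_t}\Sigma_{j_t}E_{j_t}^T,\qquad
R(\theta^*)=\limsup_{t\to\infty}\Big\{\mathrm E\big[\det(I+\Omega_t)^{-1/2}\big]\Big\}^{1/t}.
\]
This is the exponential rate at which the linearized chain escapes from $\theta^*$. Finally, with $C$ ranging over the compact subsets of $\Theta$, let
\[
\kappa=\inf_C\,\limsup_{n\to\infty}\,\norm{1_{C^c}K_n1_{C^c}}\;.
\]
This measures slowness at infinity. A drift condition $K_nV_n\le\kappa'V_n$ off a fixed compact set, with $V_n>0$, gives $\kappa\le\kappa'$ by Schur's test. Here is the main result.

\begin{theorem}
\label{thm:hs}
Assume (A1)--(A4), and let $\rho_*$ be the supremum of $\hat\rho$ and the numbers $R(\theta^*)$, $\theta^*\in\F\setminus\Gamma\hat\theta$. Then
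\[
\liminf_{n\to\infty}\rho_n\ge\rho_*\qquad\text{and}\qquad\limsup_{n\to\infty}\rho_n=\max\{\rho_*,\kappa\}\;.
\]
In particular, $\rho_n\to\rho_*$ whenever $\kappa\le\rho_*$.
\end{theorem}

\begin{proposition}
\label{prop:R}
We have $R(\theta^*)<1$ if and only if $J(\theta^*)$ has a negative eigenvalue. If $s=1$, then $R(\theta^*)=\prod_{\lambda_l>1}\lambda_l^{-1}$, where the $\lambda_l$ are the eigenvalues of $(J+M)^{-1}M$ at $\theta^*$.
\end{proposition}

Together these give \eqref{eq:main}. They also give a criterion in which the selection probabilities play no part. Call $\theta^*$ a \emph{strict saddle} if $J(\theta^*)$ has a negative eigenvalue.

\begin{corollary}
Assume (A1)--(A4), that $\F$ is finite, and that $\kappa<1$. If every point of $\F\setminus\Gamma\hat\theta$ is a strict saddle, then $\limsup\rho_n<1$. Otherwise, $\rho_n\to1$.
\end{corollary}

\subsection{The systematic scan and the full spectrum}

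The $\theta$-chain of the SS Gibbs sampler is not reversible. Its time reversal scans the blocks in the opposite order, and its deterministic counterpart is the ECM algorithm of \citet{mr}. Let $K_n$ now be any kernel with stationary density $\pi_n$, and let $K_n^*$ be its time reversal.
\begin{enumerate}
\item[(B1)] $K_n$ and $K_n^*$ track maps $F_n$ and $F_n^*$ on the whole vector. The limits $F$ and $F^*$ have the same finite set $\F$ of fixed points, and both strictly decrease $u$ off $\F$.
\item[(B2)] At each $\theta^*\in\F$, $J$ is nonsingular, and there is an invertible matrix $B$ with $B+B^T-J\succ0$ and the following property. If $\theta_n\to\theta^*$, then $F_n(\theta_n)-\theta_n=-(B^{-1}+o(1))\nabla u_n(\theta_n)$, and the same holds for $F_n^*$ with $B^T$ in place of $B$.
\item[(B3)] $\inf_C\limsup_n\norm{K_n-1_CK_n1_C}=0$, where $C$ ranges over compact sets.
\end{enumerate}
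By Lemma~\ref{lem:geo}, (B3) holds if one step of each of $K_n$ and $K_n^*$ lands in a fixed compact set with probability tending to one, uniformly in the starting point.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of the Jacobian $\Lambda=I-B^{-1}J$ at $\theta^*$. We will see that none has modulus one. Let $\mathcal S$ be the list, with repetitions, of the numbers
\begin{equation}
\label{eq:res}
\prod_{|\lambda_l|<1}\lambda_l^{k_l}\prod_{|\lambda_l|>1}|\lambda_l|^{-1}\lambda_l^{-k_l},\qquad k\in\{0,1,2,\dots\}^d,\quad\theta^*\in\F\;.
\end{equation}

\begin{theorem}
\label{thm:ss}
Assume (A1) and (B1)--(B3). Let $O\subset\mathbb C$ be a bounded open set whose closure avoids $0$ and whose boundary avoids $\mathcal S$. For large $n$, the spectrum of $K_n$ in $O$ consists of eigenvalues whose total algebraic multiplicity is the number of entries of $\mathcal S$ in $O$. If only one point $\hat\theta\in\F$ has $J\succ0$, then the spectral radius of $K_n$ on $L_0^2$ converges to the right side of \eqref{eq:main}, with the eigenvalues replaced by their moduli. If more than one does, it converges to $1$.
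\end{theorem}

\subsection{Models with exponential family complete data}

Let $y_1,y_2,\dots$ be iid from a distribution $P_0$, which need not belong to the model. Suppose that the complete data density of one observation is
\[
h(y,z)\exp\{\eta(\theta)^Tt(y,z)-A(\theta)\}\;,
\]
where $\eta$ and $A$ are smooth and, for each $y$, the integral $\int he^{\eta^Tt}dz$ is finite for $\eta$ in a neighborhood of $\eta(\Theta)$. Let each $\Theta_j$ be convex, and let the prior be a product of smooth, positive, proper densities on the blocks. Put $\ell(\theta,\tau)=\eta(\theta)^T\tau-A(\theta)$ and $\tau(\theta)=\mathrm E_{P_0}\mathrm E(t\,|\,y,\theta)$.

\begin{proposition}
\label{prop:exp}
Suppose that
\begin{enumerate}[(i)]
\item $\mathrm E_{P_0}\sup_{\theta\in C}\mathrm E(|t|^3\,|\,y,\theta)<\infty$ for each compact $C$;
\item $\ell(\theta,\tau)$ is concave in each $\theta_j$ whenever $\tau$ is in the convex hull of the values of $t$; and
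\item for all $j$ and all $\theta,\tilde\theta\in\Theta$, the function $\theta_j'\mapsto\ell\big((\theta_j',\tilde\theta_{-j}),\tau(\theta)\big)$ has a maximizer in $\Theta_j$ at which its Hessian is negative definite.
\end{enumerate}
Then, almost surely, the HS Gibbs sampler satisfies (A1)--(A3), and $\F$ is the set of critical points of $u$. If these are nondegenerate and finite in number, then the SS Gibbs sampler satisfies (B1) and (B2).
\end{proposition}

As an illustration, take the regression model with Student's $t$ errors from \citet{bhjk}, with blocks $\beta$ and $\sigma^{-2}$ and random covariates $x$. Here $t=z\,(xx^T,xy,y^2)$. Conditions (i)--(iii) hold if $\mathrm E|x|^6<\infty$, $\mathrm E\,xx^T\succ0$, and $y$ is not almost surely a linear function of $x$. That HS chain is geometrically ergodic for every $n$. Under (A4), however, a second local maximum of the limiting likelihood sends its rate to 1 for every selection probability.

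\section{The Two-Component Normal Mixture}
\label{sec:mix}

We now let the dimension grow. Let $y_1,\dots,y_n$ be iid from $\frac12\mathrm N(\mu,I_d)+\frac12\mathrm N(-\mu,I_d)$, and let $Y$ be the $n\times d$ data matrix. We fit the same model, with unknown mean $\theta$ and prior $\mathrm N(0,v_0I_d)$. Here $v_0\in(0,\infty]$ is fixed, and $v_0=\infty$ means a flat prior. With $N=n+1/v_0$ and labels $z\in\{-1,1\}^n$,
\[
\pi(\theta,z)\propto\exp\big\{z^TY\theta-N|\theta|^2/2\big\}\;.
\]

\medskip\hrule\medskip
\noindent One iteration of the sandwich algorithm for the mixture:
\begin{enumerate}
\item Draw $z_1,\dots,z_n\in\{-1,1\}$ independently, with $\mathrm Ez_i=\tanh(y_i^T\theta)$.
\item With probability $1/2$, replace $z$ by $-z$.
\item Draw $\theta'\sim\mathrm N(Y^Tz/N,\,I_d/N)$.
\end{enumerate}
\hrule\medskip

\noindent This is the random permutation sampler of \citet{fs}. Omitting step 2 gives the DA algorithm for mixtures \citep{dr}, whose difficulty with label switching is well documented \citep{chr}. \citet{hrr} showed that step 2 improves the spectrum, and studied the size of the improvement in small examples. \citet{mou} proved polynomial mixing for a different algorithm, a reflected Metropolis random walk, applied to a power posterior of this model.

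\begin{theorem}
\label{thm:mix}
Let $|\mu|=b>0$ be fixed, and let $n\to\infty$ with $d/n\to0$.
\begin{enumerate}[(i)]
\item The rate of the sandwich algorithm converges in probability to $1/(1+b^2)$.
\item There is a $c>0$ such that, with probability tending to one, the rate of the DA algorithm is at least $1-e^{-cn}$.
\item The fraction of missing information at $\mu$ is at most $\lambda_*=\mathrm E\sech^2(b^2+b\xi)$, where $\xi\sim\mathrm N(0,1)$. Moreover, $\lambda_*<\min\{1/(1+b^2),\,e^{-b^2/2}\}$.
\end{enumerate}
\end{theorem}

Thus a single coin flip per iteration reduces the relaxation time, $1/(1-\rho)$, from $e^{\Omega(n)}$ to $1+b^{-2}+o(1)$, whatever the dimension. At every separation $b$, it is the saddle point, and not the mode, that sets the rate.

The theorem also gives a guarantee from arbitrary starting values. After one step, the density of the chain relative to $\pi$ is at most $\max_z1/\pi(z)\le2^ne^{\norm Y^2/2}=e^{O(n)}$. Hence, with probability tending to one, the sandwich chain is within $\epsilon$ of the posterior in total variation after $O(n+\log(1/\epsilon))$ iterations. We do not claim that this bound is sharp.

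\section{Discussion}
\label{sec:disc}

The large-sample rate of these samplers can be read off from the corresponding deterministic algorithm, provided that all of its fixed points are examined. The terms of \eqref{eq:main} have different practical meanings. The first describes the chain once it has reached the mode. The others belong to functions supported on sets of vanishing posterior mass. They matter for geometric error bounds and for burn-in. For instance, initializing the mixture sampler with random labels places it next to the saddle point.

Some limitations should be noted. Theorems~\ref{thm:hs} and~\ref{thm:ss} concern fixed dimension, and the behavior at infinity, expressed by $\kappa$ or (B3), has to be checked model by model. Sandwich steps based on continuous groups are covered whenever (A2) and (A3) hold, but Proposition~\ref{prop:exp} does not verify this for them. Finally, it would be interesting to know what replaces Theorem~\ref{thm:mix} when $d$ is proportional to $n$.

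\vspace{6mm}
\noindent{\LARGE\bf Appendices}
\appendix

\section{Three Lemmas on Markov Operators}

For functions $k,k^*\ge0$ of two variables, let $\G[k,k^*]$ be the integral operator on $L^2(dx)$ with kernel $\{k(x,x')k^*(x',x)\}^{1/2}$. Write $|k|=\sup_x\int|k(x,x')|\,dx'$. Suppose that $k$ is a transition density with stationary density $\pi$, and that $k^*$ is its time reversal. Then the unitary map $f\mapsto f\sqrt\pi$ carries the Markov operator to $\G[k,k^*]$, an expression in which $\pi$ does not appear.

\begin{lemma}
\label{lem:geo}
\begin{enumerate}[(a)]
\item $\norm{\G[k,k^*]}\le|k|^{1/2}|k^*|^{1/2}$.
\item If $|k^*|\le1$ and $|p|\le1$, then $\norm{\G[k,k^*]-\G[p,p^*]}\le|k-p|^{1/2}+|k^*-p^*|^{1/2}$.
\item $\norm{\G[k,k]}\le\sup_{x'}\int k(x,x')\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz to the product of $|f(x)|\,k(x,x')^{1/2}$ and $|g(x')|\,k^*(x',x)^{1/2}$ to get (a). Part (b) follows from (a) and the numerical inequality
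\[
|\sqrt{kk^*}-\sqrt{pp^*}|\le\sqrt{|k-p|\,k^*}+\sqrt{p\,|k^*-p^*|}\;.
\]
For (c), note that $\G[k,k]$ is unchanged when the arguments of $k$ are interchanged.
\end{proof}

For a kernel that moves one block, we apply the lemma with the other blocks fixed. Two consequences are used repeatedly. First, if $K$ is reversible, then
\begin{equation}
\label{eq:kill}
\norm{1_AK1_A}\le\sup_{\theta\in A}K(\theta,A),\qquad\norm{1_AK1_{A'}}^2\le\sup_{\theta\in A}K(\theta,A')\;.
\end{equation}
Second, suppose that some moves of $K$ and $K^*$ are declared \emph{atypical}, and that from each state these have total probability at most $\epsilon$. Call $(\theta,\theta')$ a \emph{typical pair} if $\theta\to\theta'$ is typical for $K$ and $\theta'\to\theta$ is typical for $K^*$. Then deleting from the kernel any collection of pairs that are not typical changes the operator by at most $2\sqrt\epsilon$ in norm.

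In the next lemma, $C$ is compact and $T>0$. Put
\[
\epsilon_n(T)=\max_j\sup_{\theta\in C}K_{n,j}\big(\theta,\{\theta':|\theta'-F_{n,j}(\theta)|>T/\sqrt n\}\big)\;.
\]
Under (A2), $\limsup_n\epsilon_n(T)\to0$ as $T\to\infty$.

\begin{lemma}
\label{lem:color}
Assume (A2), and let $A=\{\theta\in C:|F_{n,j}(\theta)-\theta|>(\sqrt d+1)T/\sqrt n\}$. For large $n$, we have $\norm{K_{n,j}1_A}^2\le c\,\epsilon_n(T)$, where $c$ depends on neither $n$ nor $T$.
\end{lemma}

\begin{proof}
Cut $A$ into cells using a grid of cubes of side $T/\sqrt n$. Draw an arrow from one cell to another if some $\theta$ in the first and $\theta'$ in the second satisfy $|\theta'-F_{n,j}(\theta)|\le T/\sqrt n$. By the definition of $A$, there are no loops. By the Lipschitz condition, the out-degrees are bounded by a constant $\Delta$. Every subgraph then has a vertex of total degree at most $2\Delta$, so the cells can be colored with $2\Delta+1$ colors in such a way that arrows join different colors.

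Let $A_i$ be the union of the cells of color $i$. By \eqref{eq:kill} and positivity,
\[
\norm{K_{n,j}^{1/2}1_{A_i}}^2=\norm{1_{A_i}K_{n,j}1_{A_i}}\le\epsilon_n(T)\;.
\]
The triangle inequality and Cauchy--Schwarz give $\norm{K_{n,j}^{1/2}1_A}^2\le(2\Delta+1)\epsilon_n(T)$.
\end{proof}

We now describe the local limits. Fix $\theta^*\in\F$ and $g\in\R^d$. Let $P_{g,j}$ be the kernel on $\R^d$ that replaces $x_j$ by a draw from $\mathrm N\big(x_j-D_j^{-1}(Jx+g)_j,\Sigma_j\big)$, and let $P_g=\sum_jr_jP_{g,j}$. Since $\Sigma_j=2D_j^{-1}-D_j^{-1}J_{jj}D_j^{-1}$, a direct calculation shows that each $P_{g,j}$ satisfies detailed balance with respect to
\[
m(x)=\exp\{-x^TJx/2-g^Tx\}\;.
\]
This function need not be integrable. Norms of $P_g$ are taken in $L^2(m)$.

\begin{lemma}
\label{lem:gauss}
For all $g$, $\norm{P_g}\le R(\theta^*)=\norm{P_0}$. At $\hat\theta$, the norm of $P_0$ on functions with mean zero is $\hat\rho$, and $\hat\rho\ge1-\min_jr_j$.
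\end{lemma}

\begin{proof}
Let $w(x)=e^{-|x|^2/(2\delta)}$, with $\delta\le1$ so small that $w$ and $w/m$ belong to $L^2(m)$. Put $a_t(g)=\int w\,P_g^tw\,dx$. Start the chain $P_g$ from $\mathrm N(0,\delta I)$. Given the chosen blocks, its state at time $t$ is Gaussian, with a covariance $\Omega_t'$ that does not depend on $g$ and satisfies $\delta\Omega_t\preceq\Omega_t'\preceq\Omega_t$. The conditional expectation of $w$ is at most $\det(I+\Omega'_t/\delta)^{-1/2}$, with equality when $g=0$. Hence $a_t(g)\le a_t(0)$, and $a_t(0)$ is within constant factors of $\mathrm E\det(I+\Omega_t)^{-1/2}$.

Since $a_t(0)=\ip{w/m}{P_0^tw}\le c\norm{P_0}^t$, we get $R(\theta^*)\le\norm{P_0}$. Conversely, let $f$ be bounded and compactly supported, with norm one. By the spectral theorem and Jensen's inequality,
\[
\norm{P_gf}^{2t}\le\ip f{P_g^{2t}f}\le c_f\,a_{2t}(g)\;.
\]
Such functions are dense in the unit sphere, so $\norm{P_g}\le R(\theta^*)$.

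At $\hat\theta$ we follow \citet{amit}. In the coordinates $J^{1/2}x$, the matrix $\Lambda_j$ is symmetric, and $0\preceq\Lambda_j\preceq I$ because $J_{jj}\preceq D_j$. On Hermite polynomials of degree $k$, $P_{0,j}$ acts as $\Lambda_j^{\otimes k}$ restricted to symmetric tensors. Now $0\preceq\Lambda_j^{\otimes k}\preceq\Lambda_j\otimes I^{\otimes(k-1)}$, so the norm on mean zero functions is attained at $k=1$ and equals $\hat\rho$. Finally, $1-\hat\rho=\min_xx^TJx/\sum_jr_j^{-1}x_j^TD_jx_j$, and taking $x$ in block $j$ shows that this is at most $r_j$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:hs} and Proposition~\ref{prop:R}}

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
Let $\hat\theta_n\to\hat\theta$ be the local minimizer of $u_n$ near $\hat\theta$. We identify a function $f$ supported near a point $\theta_n$ with the function $f\sqrt{\pi_n}$, written in the coordinate $x=\sqrt n(\theta-\theta_n)$ and scaled so that the $L^2$ norm is preserved. Likewise, we let $P_g$ act on $L^2(dx)$ through multiplication by $\sqrt m$. Let $\psi$ be the square root of the $\mathrm N(0,J(\hat\theta)^{-1})$ density, and let $\eta(L)=\int_{|x|>L}\psi^2$. By (A1), (A4) and Laplace's method, the constant function, centered at $\hat\theta_n$, converges in $L^2$ on bounded sets to $|\Gamma|^{-1/2}\psi$. Consequently, the set of points farther than $L/\sqrt n$ from $\Gamma\hat\theta_n$ has mass tending to $\eta(L)$.

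\emph{Step 1: local limits.} Suppose that $\theta_n\to\theta^*\in\F$ and $\sqrt n\,\nabla u_n(\theta_n)\to g$. By (A1)--(A3), $K_{n,j}$ converges to $P_{g,j}$ in total variation, uniformly for $x$ in bounded sets. By Lemma~\ref{lem:geo}(b), for each ball $\B$ in the $x$ coordinate,
\begin{equation}
\label{eq:local}
\norm{1_\B(K_n-P_g)1_\B}\to0\;.
\end{equation}
Suppose instead that $\theta_n$ stays in a compact set and $\sqrt n\,|F_{n,j}(\theta_n)-\theta_n|\to\infty$ for some $j$. Then $\norm{1_\B K_{n,j}1_\B}\to0$ by \eqref{eq:kill}, so
\begin{equation}
\label{eq:move}
\limsup_n\norm{1_\B K_n1_\B}\le1-r_j\le\hat\rho\;.
\end{equation}
By (A3), every sequence in a compact set has a subsequence of one of these two kinds.

\emph{Step 2: lower bounds.} Every $\Gamma$-invariant $f$ satisfies
\begin{equation}
\label{eq:ray}
\ip f{K_nf}\le\rho_n\norm f^2+\Big(\int f\,d\pi_n\Big)^2\;.
\end{equation}
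If $f\ge0$ is not invariant, replace it by $\{\sum_{\gamma\in\Gamma}(f\circ\gamma)^2\}^{1/2}$. By Cauchy--Schwarz, this does not decrease $\ip f{K_nf}/\norm f^2$. Since the kernel is nonnegative, it follows that
\[
\norm{1_AK_n1_A}\le\rho_n+\pi_n(\Gamma A)
\]
for every set $A$. Taking $A$ to be the complement of a compact neighborhood of $\Gamma\hat\theta$ gives $\limsup\rho_n\ge\kappa$. Next, let $\theta^*\in\F\setminus\Gamma\hat\theta$, and take $A$ to be the ball of radius $L/\sqrt n$ about the point $\theta_n$ of (A4). Use \eqref{eq:local} with $g=0$ and let $L\to\infty$. By Lemma~\ref{lem:gauss}, $\liminf\rho_n\ge R(\theta^*)$.

For the mode, choose a compactly supported unit vector $h\perp\psi$ with $\ip h{P_0h}\ge\hat\rho-\epsilon$. Let $f_n$ be the corresponding function centered at $\hat\theta_n$, and apply \eqref{eq:ray} to $\sum_\gamma f_n\circ\gamma$. The integral tends to zero. The cross terms tend to zero by \eqref{eq:kill}, since a step from near $\hat\theta$ stays near $\hat\theta$ with probability tending to one. Hence $\liminf\rho_n\ge\hat\rho-\epsilon$.

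\emph{Step 3: localization.} Fix $\epsilon>0$ and a compact neighborhood $C_0$ of $\Gamma\hat\theta$ with $\norm{1_{C_0^c}K_n1_{C_0^c}}\le\kappa+\epsilon$ for large $n$. Let $C$ be a compact neighborhood of $C_0$. Take a smooth, compactly supported $\chi\ge0$ with $\sum_{\alpha\in\mathbb Z^d}\chi(\cdot-\alpha)^2=1$, and consider the functions $\chi(\sqrt n\,\theta/L-\alpha)$. To \emph{merge} several of them is to replace them by the square root of the sum of their squares. Merge those whose supports miss $C_0$ into one function, $\chi_\infty$. For each $\gamma\in\Gamma$, merge those whose supports meet the ball of radius $L/\sqrt n$ about $\gamma\hat\theta_n$ into one \emph{central} function. Call the resulting family $\{\chi_\alpha\}$, and put
\[
\omega(\theta,\theta')=1-\sum_\alpha\chi_\alpha(\theta)\chi_\alpha(\theta')\in[0,1]\;.
\]
Merging can only decrease $\omega$, so $\omega\le cn|\theta-\theta'|^2/L^2$. For large $n$, $\omega=0$ unless $\theta$ or $\theta'$ is in $C$. By reversibility, if $\norm f=1$, then
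\[
\Big|\ip f{K_{n,j}f}-\sum_\alpha\ip{\chi_\alpha f}{K_{n,j}\chi_\alpha f}\Big|\le2\int_C\int|f(\theta)f(\theta')|\,\omega(\theta,\theta')\,K_{n,j}(\theta,d\theta')\,\pi_n(d\theta)\;.
\]
Let $A$ be as in Lemma~\ref{lem:color}. By that lemma, the points $\theta\in A$ contribute at most $c\sqrt{\epsilon_n(T)}$. So do the moves with $|\theta'-F_{n,j}(\theta)|>T/\sqrt n$, by Lemma~\ref{lem:geo}(a). All remaining moves have $|\theta'-\theta|\le(\sqrt d+2)T/\sqrt n$. Therefore
\begin{equation}
\label{eq:ims}
\ip f{K_nf}\le\sum_\alpha\ip{\chi_\alpha f}{K_n\chi_\alpha f}+c\sqrt{\epsilon_n(T)}+cT^2/L^2\;.
\end{equation}

\emph{Step 4: upper bound.} Let $f$ be $\Gamma$-invariant, with mean zero and norm one. We bound the terms of \eqref{eq:ims}, with $L$ fixed. The term for $\chi_\infty$ is at most $(\kappa+\epsilon)\norm{\chi_\infty f}^2$.

Lemma~\ref{lem:gauss} gives $\ip h{P_0h}\le\hat\rho\norm h^2+\ip h\psi^2$ at $\hat\theta$. By \eqref{eq:local} and symmetry, a central term is therefore at most
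\[
\hat\rho\norm{\chi_\alpha f}^2+|\Gamma|\Big(\int\chi_\alpha f\,d\pi_n\Big)^2+o(1)\;.
\]
The integrals of $f$ over the balls of radius $L/\sqrt n$ about the points $\gamma\hat\theta_n$ are equal, and $f$ has mean zero. Since $\chi_\alpha=1$ on one such ball and vanishes on the others, $|\int\chi_\alpha f\,d\pi_n|\le2\sqrt{\eta(L)}+o(1)$.

We claim that the remaining terms are at most $(\rho_*+\eta(L)+o(1))\norm{\chi_\alpha f}^2$, uniformly in $\alpha$. For each $n$, choose the $\alpha$ for which $K_n$ restricted to the support of $\chi_\alpha$ has the largest norm. Let $\theta_n$ be a point of that support, and pass to a subsequence as in Step 1. If \eqref{eq:move} applies, the claim holds. If \eqref{eq:local} applies with $\theta^*\notin\Gamma\hat\theta$, it holds because $\norm{P_g}\le R(\theta^*)$. Otherwise, by symmetry, we may take $\theta^*=\hat\theta$. As $J(\hat\theta)$ is nonsingular, $\sqrt n(\theta_n-\hat\theta_n)$ is bounded, and we may center at $\hat\theta_n$. The support then lies in $\{|x|\ge L\}$, where $\ip h\psi^2\le\eta(L)\norm h^2$. This proves the claim.

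Since $\sum_\alpha\norm{\chi_\alpha f}^2=1$, we conclude that
\[
\limsup_n\rho_n\le\max\{\rho_*,\kappa+\epsilon\}+c\,\eta(L)+c\limsup_n\sqrt{\epsilon_n(T)}+cT^2/L^2\;.
\]
Let $L\to\infty$, then $T\to\infty$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Let $q(x)=x^TJx$. Expanding the square gives
\[
q(\Lambda_jx)=q(x)-(Jx)_j^T\Sigma_j(Jx)_j\;.
\]
Also, $|q(x)|\le c|Jx|^2$. Thus, if $q(x)<0$, then no $\Lambda_j$ decreases $|q(x)|$, and at least one multiplies it by at least a fixed factor greater than one. Let $A_t=\Lambda_{j_t}\cdots\Lambda_{j_1}$, and suppose that $q(x)<0$ for some $x$. Then $\mathrm E|q(A_tx)|^{-1/2}$ decays geometrically. Since $\det(I+\Omega_t)\ge\norm{A_t}^2\ge c|q(A_tx)|$, we get $R(\theta^*)<1$.

Now suppose that $J\succeq0$. Run $P_0$ from $\mathrm N(0,I)$ with any fixed sequence of blocks. By the displayed identity, $\mathrm Eq(X_t)=O(t)$, and so $\mathrm E|JX_t|^2=O(t)$. The increments of $X_t$ therefore have second moments of order $t$. Hence $\tr\Omega_t=O(t^3)$ and $R(\theta^*)=1$.

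The value of $R$ is unaffected by a linear change of coordinates or of $\Omega_0\succ0$. When $s=1$, we may thus assume that $D=I$ and $M=\Lambda=\diag(\lambda_l)$. Then $\Omega_t$ is diagonal, with entries $\lambda_l^{2t}+(1+\lambda_l)\sum_{k<t}\lambda_l^{2k}$, and the formula follows.
\end{proof}

\section{Proofs of Theorem~\ref{thm:ss} and Proposition~\ref{prop:exp}}
\label{app:ss}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Fix $\theta^*\in\F$, and put $\Lambda^*=I-B^{-T}J$. Then
\begin{equation}
\label{eq:stein}
J(I-\Lambda^*\Lambda)=J-\Lambda^TJ\Lambda=JB^{-T}(B+B^T-J)B^{-1}J\succ0\;.
\end{equation}
It follows that $\Lambda$ has no eigenvalue of modulus one, and that the map $(x,x')\mapsto(x'-\Lambda x,\,x-\Lambda^*x')$ is invertible. If $J\succ0$, then all $|\lambda_l|<1$. Otherwise, some $x$ has $x^TJx<0$. By \eqref{eq:stein}, $\Lambda^tx$ does not tend to zero, so some $|\lambda_l|>1$.

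Fix a compact set $C$. Call a move from a point of $C$ typical if it ends within $T/\sqrt n$ of the image of that point under $F_n$, or under $F^*_n$ for the reversed chain. Any limit of typical pairs in $C\times C$ satisfies $\theta'=F(\theta)$ and $\theta=F^*(\theta')$. By (B1), this forces $\theta=\theta'\in\F$. Near $\theta^*\in\F$, use the coordinate $x=\sqrt n(\theta-\theta_n^*)$, where $\theta_n^*\to\theta^*$ is the critical point of $u_n$. By (B2), a typical pair has
\[
|x'-\Lambda x|+|x-\Lambda^*x'|\le2T+o(|x|+|x'|)\;,
\]
and hence $|x|+|x'|\le cT$. Together with (B3), this shows that $K_n$ is approximated in norm by the direct sum of its restrictions to the balls $\{|x|\le cT\}$. The error tends to zero as $n\to\infty$, then $T\to\infty$, and then $C$ increases.

On each such ball, $K_n$ and $K_n^*$ converge uniformly in total variation to Gaussian densities $p(x,\cdot)$ and $p^*(x,\cdot)$, with means $\Lambda x$ and $\Lambda^*x$. By Lemma~\ref{lem:geo}(b), the restricted operator converges in norm to the restriction of $\G[p,p^*]$. The invertibility noted above shows that $\G[p,p^*]$ is Hilbert--Schmidt. Now let $T=T_n\to\infty$ slowly. Identify functions on the balls by rescaling, and identify the orthogonal complements by any unitary map. Then $K_n$ is unitarily equivalent to an operator that converges in norm to the compact operator $\bigoplus_{\theta^*\in\F}\G[p,p^*]$. Under norm convergence, isolated parts of the spectrum and their total multiplicities are stable \citep[Chapter IV, Section 3]{kato}.

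It remains to find the nonzero eigenvalues of $\G[p,p^*]$. Passing to the limit in the identity that defines the time reversal gives $m(x)p(x,x')=m(x')p^*(x',x)$, with $m(x)=e^{-x^TJx/2}$. So the kernel of $\G[p,p^*]$ is $\{m(x)/m(x')\}^{1/2}p(x,x')$. The $t$-step density $p_t(x,\cdot)$ is Gaussian, with mean $\Lambda^tx$ and a covariance that is free of $x$. Therefore, for $t\ge2$,
\[
\tr\G[p,p^*]^t=\int p_t(x,x)\,dx=\frac1{|\det(I-\Lambda^t)|}=\prod_{|\lambda_l|<1}\frac1{1-\lambda_l^t}\prod_{|\lambda_l|>1}\frac{|\lambda_l|^{-t}}{1-\lambda_l^{-t}}\;.
\]
The right side is the sum of the $t$th powers of the numbers \eqref{eq:res} for this $\theta^*$. By Lidskii's theorem, the left side is the sum of the $t$th powers of the eigenvalues. These power sums determine the nonzero entries and their multiplicities. Finally, restricting $K_n$ to $L_0^2$ removes one copy of the eigenvalue 1, which gives the last two assertions.
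\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $\tau_n(\theta)$ and $V_n(\theta)$ be the averages, over $i\le n$, of the mean and covariance of $t$ given $(y_i,\theta)$. By (i) and the uniform strong law, they converge almost surely, uniformly on compact sets, to $\tau$ and a limit $V$. The averaged third moments stay locally bounded. Let $\ell_n$ be $\ell$ plus $n^{-1}$ times the log prior, and let $\nabla$ act on its first argument. Then
\[
\nabla u_n(\theta)=-\nabla\ell_n(\theta,\tau_n(\theta))\qquad\text{and}\qquad\nabla\tau_n=V_n\nabla\eta\;.
\]
After a choice of additive constants, this gives (A1), with $J=D-M$, $D=-\nabla^2\ell(\theta,\tau(\theta))$ and $M=\nabla\eta^TV\nabla\eta$. Let $D_j$ and $M_j$ be the diagonal blocks of $D$ and $M$.

By (iii) and the implicit function theorem, $\ell_n$ has a local maximizer $G_{n,j}(\theta_{-j},\tau)$ in block $j$, for $\tau$ near the relevant values. It converges locally in $C^1$ as $n\to\infty$. Let $F_{n,j}$ replace $\theta_j$ by $G_{n,j}(\theta_{-j},\tau_n(\theta))$.

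Suppose that $\theta_n\to\theta$, draw the latent data given $\theta_n$, and put $\bar t=n^{-1}\sum_it(y_i,z_i)$. By Lyapunov's central limit theorem, $\sqrt n(\bar t-\tau_n(\theta_n))\Rightarrow\mathrm N(0,V(\theta))$. Given $\bar t$, the new block has density proportional to $e^{n\ell_n(\cdot,\bar t)}$. By (ii) and (iii), $\ell$ falls by a fixed amount outside any fixed ball about its maximizer. The prior is proper, so Laplace's method applies. Thus $\sqrt n(\theta_j'-G_{n,j}(\theta_{n,-j},\bar t))$ converges in total variation, given $\bar t$, to a centered normal law whose precision is the negative Hessian of $\ell$ at the maximizer. The center $G_{n,j}$ is asymptotically linear in $\bar t$. The normal density is continuous in $L^1$ as a function of its mean, so integrating over $\bar t$ gives a normal limit in total variation. Finally, $K_{n,j}$ is a DA kernel for $\pi_n(\theta_j|\theta_{-j})$, so it is reversible and positive semidefinite. This proves (A2).

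By concavity, $F_j(\theta)=\theta$ if and only if $\nabla_ju(\theta)=0$. At a point of $\F$, the derivative of $G_{n,j}$ in $\tau$ tends to $D_j^{-1}\nabla_j\eta^T$. This gives $\Sigma_j=D_j^{-1}+D_j^{-1}M_jD_j^{-1}$. The function $\nabla_j\ell_n(\cdot,\tau_n(\theta_n))$ equals $-\nabla_ju_n(\theta_n)$ at $\theta_n$, and vanishes at $F_{n,j}(\theta_n)$. The mean value theorem now gives the rest of (A3).

For the systematic scan, apply the same argument to the blocks in turn, with the same $\bar t$. Each block receives its own nondegenerate noise, so the limiting covariance is positive definite. The first order conditions give (B2), with $B$ the block lower triangular part of $D$, and $B+B^T-J=\diag(D_j)+M\succ0$. The reversed scan gives $B^T$. By Jensen's inequality,
\[
u(\theta')-u(\theta)\le\ell(\theta,\tau(\theta))-\ell(\theta',\tau(\theta))\;.
\]
Each blockwise maximizer is unique, so the right side is negative at $\theta'=F(\theta)$ and at $\theta'=F^*(\theta)$, unless $\theta\in\F$. This proves (B1).
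\end{proof}

\section{Proof of Theorem~\ref{thm:mix}}

Rotate so that $\mu=(b,0,\dots,0)^T$. Write $\theta=(\theta_1,\theta_\perp)$ and $y_i=(a_i,y_i^\perp)$. The $a_i$ are symmetric and independent of the standard normal vectors $y_i^\perp$. The $y_i$ are sub-Gaussian, so $\norm{Y^TY/n-I-\mu\mu^T}\to0$ in probability \citep[Section 4.7]{versh}. The next lemma also holds for $b=0$.

\begin{lemma}
\label{lem:ulln}
Let $H$ be continuous on $\R^2$, with $|H(w)|\le c(1+|w|^2)$. For each $L$,
\[
\sup_{|\theta|,|v|\le L}\Big|\frac1n\sum_{i=1}^nH(y_i^T\theta,y_i^Tv)-\mathrm EH(y_1^T\theta,y_1^Tv)\Big|\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
For bounded Lipschitz $H$, apply Hoeffding's inequality on a $\delta$-net, which has $e^{O(d)}=e^{o(n)}$ points. Interpolate using $n^{-1}\sum_i|y_i^T(\theta-\theta')|\le\norm Y|\theta-\theta'|/\sqrt n$. The result holds for $H=|w|^2$ by the convergence of $Y^TY/n$. It therefore holds for $(|w|^2-T)_+=|w|^2-\min\{|w|^2,T\}$. A general $H$ is within $\delta+c'(|w|^2-T)_+$ of a bounded Lipschitz function, where $c'$ does not depend on $\delta$ or $T\ge1$. The expectation of this error is uniformly small when $\delta$ is small and $T$ is large.
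\end{proof}

The expectations in the lemma are continuous functions of the inner products among $\mu$, $\theta$ and $v$. Thus the compactness arguments below are uniform in $d$. We use only countably many limits in probability, and by passing to subsequences we may treat them as ordinary limits.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $K$ be the DA operator. The rate of the sandwich algorithm, $\rho^\pm$, is the norm of $K$ on even functions with mean zero. Put $\lambda_0=1+b^2$. We have $\pi(\theta)\propto e^{-Nu_n(\theta)}$, where
\[
u_n(\theta)=\frac{|\theta|^2}2-\frac1N\sum_i\log\cosh(y_i^T\theta)\;.
\]
The EM map is $F_n(\theta)=\theta-\nabla u_n(\theta)=N^{-1}\sum_iy_i\tanh(y_i^T\theta)$. Let $u$ and $F$ be the population versions. As $u(\theta)-u(\mu)$ is a Kullback--Leibler divergence, $u$ is minimized only at $\pm\mu$.

The fixed points of $F$ are $0$ and $\pm\mu$ \citep{xhm,dtz}. Indeed, we may take $y\sim\mathrm N(\mu,I)$ in the definition of $F$. Gaussian integration by parts then turns $F(\theta)=\theta$ into $\theta\,\mathrm E\tanh^2(y^T\theta)=\mu\,\mathrm E\tanh(y^T\theta)$. So a nonzero fixed point is a multiple of $\mu$. On that line, $F$ is odd, and strictly concave on the positive side, so it has at most one positive fixed point.

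\emph{Step 1: proof of (iii).} The matrix $\nabla F(\mu)$ has the eigenvalue $\mathrm Ea_1^2\sech^2(ba_1)$ in the direction of $\mu$, and $\mathrm E\sech^2(ba_1)=\lambda_*$ in the orthogonal directions. The density of $a_1$ is $e^{-b^2/2}\cosh(ba)\phi(a)$, where $\phi$ is the standard normal density. Since $\xi^2$ and $\sech(b\xi)$ are negatively correlated,
\[
\mathrm Ea_1^2\sech^2(ba_1)=e^{-b^2/2}\,\mathrm E\,\xi^2\sech(b\xi)\le e^{-b^2/2}\,\mathrm E\sech(b\xi)=\lambda_*<e^{-b^2/2}\;.
\]
Also, $\lambda_*$ is the mean squared error of $\tanh(ba_1)$, the best predictor of the true label from $a_1$. The best linear predictor has error $1/\lambda_0$, so $\lambda_*<1/\lambda_0$.

\emph{Step 2: localization.} Fix a small $a\in(0,b/4)$, and let $\B_0$ and $\B_\pm$ be the balls of radius $a$ about $0$ and $\pm\mu$. Call a move typical if $|\theta'-F_n(\theta)|\le\epsilon$. Uniformly in $\theta$,
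\[
\mathrm E\big(|\theta'-F_n(\theta)|^2\,\big|\,\theta\big)\le N^{-2}\sum_i|y_i|^2+d/N\to0\;.
\]
The map $F_n$ is the gradient of a convex function, so $(\theta-\theta')^T(F_n(\theta)-F_n(\theta'))\ge0$. For a typical pair, this gives $|\theta-\theta'|^2\le2\epsilon|\theta-\theta'|$. Hence $|\theta-\theta'|\le2\epsilon$ and $|\theta-F_n(\theta)|\le3\epsilon$, and likewise for $\theta'$.

Now $|F_n|\le\norm Y/\sqrt n$ is bounded, and $F_n-F\to0$ uniformly on bounded sets by Lemma~\ref{lem:ulln}. So, if $\epsilon$ is small and $n$ is large, both points of a typical pair lie in the same one of the three balls. By Lemma~\ref{lem:geo},
\begin{equation}
\label{eq:three}
\big\lVert K-1_{\B_0}K1_{\B_0}-1_{\B_+}K1_{\B_+}-1_{\B_-}K1_{\B_-}\big\rVert\to0\;.
\end{equation}
For $b=0$, the same argument gives $\norm{K-1_{\B_0}K1_{\B_0}}\to0$ for every $a>0$. Applying this to the constant function shows that the posterior then concentrates at the origin.

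\emph{Step 3: the modes.} This step combines the Cram\'er--Rao and Brascamp--Lieb inequalities in a routine way. Fix $\lambda\in(\lambda_*,1/\lambda_0)$, and let $\B$ be either of $\B_\pm$. By Lemma~\ref{lem:ulln}, if $a$ is small and $n$ is large, then $\nabla F_n\preceq\lambda I$ on $\B$. Given a function $g(z)$, put $h(\theta)=\mathrm E(g|\theta)$. Then $\nabla h=\Cov(g,Y^Tz\,|\,\theta)$ and $\Cov(Y^Tz\,|\,\theta)=N\nabla F_n$, so $|\nabla h|^2\le N\lambda\Var(g|\theta)$ on $\B$.

A density $e^{-U}$ on a convex set with $\nabla^2U\succeq\alpha I$ satisfies $\Var h\le\alpha^{-1}\mathrm E|\nabla h|^2$ \citep{bl}. Here $\alpha=N(1-\lambda)$. Using a subscript for conditioning on $\theta\in\B$, we get
\[
\Var_\B h\le\frac\lambda{1-\lambda}\big(\Var_\B g-\Var_\B h\big),\qquad\text{that is,}\qquad\Var_\B h\le\lambda\Var_\B g\;.
\]
Let $f$ be supported in $\B$, with mean zero, and take $g=\mathrm E(f|z)$. Then
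\[
\ip f{Kf}=\norm g^2=\pi(\B)\Cov_\B(f,h)\le\sqrt\lambda\,\norm f\,\norm g\;.
\]
Splitting off a multiple of $1_\B$, we see that every $f$ supported in $\B$ satisfies
\begin{equation}
\label{eq:mode}
\ip f{Kf}^{1/2}\le\sqrt\lambda\,\norm f+\pi(\B)^{-1/2}\Big|\int f\,d\pi\Big|\;.
\end{equation}

\emph{Step 4: the saddle point.} Let $K_1$ draw $z$ and then update only $\theta_1$. Then
\[
\ip f{Kf}=\mathrm E\big[\mathrm E(f|z)^2\big]\le\mathrm E\big[\mathrm E(f|z,\theta_\perp)^2\big]=\ip f{K_1f}\;.
\]
Fix $\theta_\perp$, and put $x=\sqrt N\theta_1$ and $S=\sum_ia_iz_i/\sqrt N$. In the variable $x$, $K_1$ has density $k(x,x')=\mathrm E_x\phi(x'-S)$, where $\mathrm E_x$ refers to $\pi(z|\theta)$.

Fix $x'$, and let $\delta=2\max_i|a_i|/\sqrt N$, which tends to zero. Choose $H$ with $H'(w)=\max_{|e|\le\delta}\phi(x'-w+e)$. Then $H$ is increasing, and its total increase is at most $1+\delta$. Let $S_i^\pm$ be the value of $S$ when $z_i$ is set to $\pm1$. Every point between $S_i^-$ and $S_i^+$ is within $\delta$ of $S$, so $H'\ge\phi(x'-S)$ there. The labels are independent given $\theta$, and so
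\begin{align*}
\frac d{dx}\mathrm E_xH(S)=\Cov_x(H(S),S)&=\sum_i\sech^2(y_i^T\theta)\,\frac{a_i}{\sqrt N}\,\mathrm E_x\frac{H(S_i^+)-H(S_i^-)}2\\
&\ge k(x,x')\,\frac1N\sum_ia_i^2\sech^2(y_i^T\theta)\;.
\end{align*}
Since $\sech^2w\ge1-|w|$, Cauchy--Schwarz shows that the last average is at least $\lambda_0-ca-o(1)$ on $\B_0$. Integrate over those $x$ for which $\theta\in\B_0$, and apply Lemma~\ref{lem:geo}(c) with $\theta_\perp$ fixed. This gives
\begin{equation}
\label{eq:saddle}
\limsup_n\norm{1_{\B_0}K1_{\B_0}}\le1/(\lambda_0-ca)\;.
\end{equation}

\emph{Step 5: the upper bound in (i).} Take $a$ so small that $\lambda_0-ca>1$. Applying \eqref{eq:three} and \eqref{eq:saddle} to the constant function gives
\[
1\le2\pi(\B_+)+\pi(\B_0)/(\lambda_0-ca)+o(1)\;.
\]
Hence $\pi(\B_\pm)\to1/2$. If $f$ is even, with mean zero and norm one, it follows that $\int_{\B_\pm}f\,d\pi\to0$, uniformly in $f$. Now \eqref{eq:three}--\eqref{eq:saddle} give $\limsup\rho^\pm\le\max\{\lambda,1/(\lambda_0-ca)\}$. Let $a\to0$.

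\emph{Step 6: the lower bound in (i).} Let $\pi_\perp(z,\theta_\perp)$ be the joint posterior based on the data $y_i^\perp$ alone, with expectation $\mathrm E_\perp$. Then
\[
\pi(\theta,z)\propto\pi_\perp(z,\theta_\perp)\,e^{xS}\phi(x)\;.
\]
Put $t_i=\tanh(\theta_\perp^Ty_i^\perp)$ and $\alpha_i=xa_i/\sqrt N$. Conditioning on $\theta_\perp$ gives
\[
\mathrm E_\perp e^{xS}=W\prod_i\cosh\alpha_i,\qquad W=\mathrm E_\perp\prod_i(1+t_i\tanh\alpha_i)\;.
\]
The product of the hyperbolic cosines tends to $e^{\lambda_0x^2/2}$. The signs of the $a_i$ are uniform, and independent of the $|a_i|$ and of $\pi_\perp$. Averaging over these signs, $W$ has mean one. Its second moment is the expectation of $\prod_i(1+t_it_i'\tanh^2\alpha_i)$, where $t_i'$ comes from an independent copy of $\theta_\perp$. This is at most
\[
\mathrm E_\perp\exp\Big\{x^2N^{-1}\sum_i|t_i|a_i^2\Big\}\;.
\]
The exponent is at most $cx^2\min\{1,|\theta_\perp|\}$. By the case $b=0$ of Step 2, $\theta_\perp\to0$ under $\pi_\perp$. So the second moment tends to one, and $W\to1$ in probability. We may assume that $\mathrm E_\perp e^{xS}\to e^{\lambda_0x^2/2}$ for all rational $x$. By convexity, the convergence is locally uniform, and $S\Rightarrow\mathrm N(0,\lambda_0)$ under $\pi_\perp$.

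Take the even function $f=e^{-b^2x^2/2}\,1\{|x|\le L\}$. The normalizing constant of $\pi$ cancels, and
\[
\frac{\ip f{Kf}}{\norm f^2}=\frac{\mathrm E_\perp\Big[e^{S^2/2}\big(\int f(x)\phi(x-S)\,dx\big)^2\Big]}{\int f(x)^2\phi(x)\,\mathrm E_\perp e^{xS}\,dx}\;.
\]
Let $n\to\infty$, using Fatou's lemma in the numerator, and then let $L\to\infty$. The denominator becomes $\int e^{-b^2x^2/2}dx/\sqrt{2\pi}=1/b$. The numerator becomes at least
\[
\lambda_0^{-1}\,\mathrm E\exp\big\{(2-\lambda_0)\xi^2/2\big\}=\frac1{\lambda_0b}\;.
\]
By Step 5, the support of $f$ has vanishing posterior mass for each fixed $L$. Thus \eqref{eq:ray} gives $\liminf\rho^\pm\ge1/\lambda_0$, and (i) is proved.

\emph{Step 7: proof of (ii).} Let $A=\{|\theta_1|\le b/2\}$, and choose $L>2b$ so large that $u_n\ge|\theta|^2/4$ for $|\theta|\ge L$. By Lemma~\ref{lem:ulln}, there are $c>0$ and a small $a$ with the following properties for large $n$. On $A\cap\{|\theta|\le L\}$, we have $u_n\ge u(\mu)+2c$, and on $\B_+$ we have $u_n\le u(\mu)+c$. Taking $\theta=0$ shows that $u(\mu)+2c\le0$. Since $d=o(n)$, integration in polar coordinates shows that $\int_{|\theta|>L}e^{-N|\theta|^2/4}d\theta$ is at most the volume of $\{|\theta|\le L\}$. Therefore
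\[
\pi(A)\le2(L/a)^de^{-cN}\le e^{-cN/2}\;.
\]
For the stationary DA chain, $\theta_1-\theta_1'\sim\mathrm N(0,2/N)$. The test function $\operatorname{sign}(\theta_1)$ shows that the spectral gap is at most
\[
2\Pr(\theta_1\theta_1'<0)\le2\pi(A)+2\Pr(|\theta_1-\theta_1'|>b/2)\;,
\]
which is exponentially small in $n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Amit(1996)]{amit} Amit, Y. (1996). Convergence properties of the Gibbs sampler for perturbations of Gaussians. \emph{Ann. Statist.} 24, 122--140.

\bibitem[Ascolani and Zanella(2024)]{az24} Ascolani, F. and Zanella, G. (2024). Dimension-free mixing times of Gibbs samplers for Bayesian hierarchical models. \emph{Ann. Statist.} 52. arXiv:2304.06993.

\bibitem[Ascolani and Zanella(2026)]{az26} Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.} 27. arXiv:2505.14343.

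\bibitem[Backlund et al.(2021)]{bhjk} Backlund, G., Hobert, J.~P., Jung, Y.~J. and Khare, K. (2021). A hybrid scan Gibbs sampler for Bayesian models with latent variables. \emph{Statist. Sci.} 36. arXiv:1808.09047.

\bibitem[Bony et al.(2015)]{bhm} Bony, J.-F., H\'erau, F. and Michel, L. (2015). Tunnel effect for semiclassical random walks. \emph{Anal. PDE} 8, 289--332.

\bibitem[Brascamp and Lieb(1976)]{bl} Brascamp, H.~J. and Lieb, E.~H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 366--389.

\bibitem[Celeux et al.(2000)]{chr} Celeux, G., Hurn, M. and Robert, C.~P. (2000). Computational and inferential difficulties with mixture posterior distributions. \emph{J. Amer. Statist. Assoc.} 95, 957--970.

\bibitem[Chlebicka et al.(2025)]{clm} Chlebicka, I., {\L}atuszy\'nski, K. and Miasojedow, B. (2025). Solidarity of Gibbs samplers: the spectral gap. \emph{Ann. Appl. Probab.} 35. arXiv:2304.02109.

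\bibitem[Daskalakis et al.(2017)]{dtz} Daskalakis, C., Tzamos, C. and Zampetakis, M. (2017). Ten steps of EM suffice for mixtures of two Gaussians. In \emph{Conference on Learning Theory}.

\bibitem[Dempster et al.(1977)]{dlr} Dempster, A.~P., Laird, N.~M. and Rubin, D.~B. (1977). Maximum likelihood from incomplete data via the EM algorithm. \emph{J. Roy. Statist. Soc. B} 39, 1--38.

\bibitem[Diebolt and Robert(1994)]{dr} Diebolt, J. and Robert, C.~P. (1994). Estimation of finite mixture distributions through Bayesian sampling. \emph{J. Roy. Statist. Soc. B} 56, 363--375.

\bibitem[Fr\"uhwirth-Schnatter(2001)]{fs} Fr\"uhwirth-Schnatter, S. (2001). Markov chain Monte Carlo estimation of classical and dynamic switching and mixture models. \emph{J. Amer. Statist. Assoc.} 96, 194--209.

\bibitem[Hobert and Marchev(2008)]{hm} Hobert, J.~P. and Marchev, D. (2008). A theoretical comparison of the data augmentation, marginal augmentation and PX-DA algorithms. \emph{Ann. Statist.} 36, 532--554.

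\bibitem[Hobert et al.(2011)]{hrr} Hobert, J.~P., Roy, V. and Robert, C.~P. (2011). Improving the convergence properties of the data augmentation algorithm with an application to Bayesian mixture modeling. \emph{Statist. Sci.} 26, 332--351.

\bibitem[Kamatani(2014)]{kam} Kamatani, K. (2014). Local consistency of Markov chain Monte Carlo methods. \emph{Ann. Inst. Statist. Math.} 66, 63--74.

\bibitem[Kato(1976)]{kato} Kato, T. (1976). \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer.

\bibitem[Kifer(1990)]{kifer} Kifer, Y. (1990). Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states. \emph{Israel J. Math.} 70, 1--47.

\bibitem[Liu(1994)]{liu} Liu, J.~S. (1994). Fraction of missing information and convergence rate of data augmentation. In \emph{Computing Science and Statistics: Proceedings of the 26th Symposium on the Interface}.

\bibitem[Mak and Hobert(2026)]{mh} Mak, X. and Hobert, J.~P. (2026). Extensions of the solidarity principle of the spectral gap for Gibbs samplers to their blocked and collapsed variants. arXiv:2601.06745.

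\bibitem[Meng and Rubin(1993)]{mr} Meng, X.-L. and Rubin, D.~B. (1993). Maximum likelihood estimation via the ECM algorithm: a general framework. \emph{Biometrika} 80, 267--278.

\bibitem[Meng and van Dyk(1999)]{mvd} Meng, X.-L. and van Dyk, D.~A. (1999). Seeking efficient data augmentation schemes via conditional and marginal augmentation. \emph{Biometrika} 86, 301--320.

\bibitem[Mou et al.(2019)]{mou} Mou, W., Ho, N., Wainwright, M.~J., Bartlett, P.~L. and Jordan, M.~I. (2019). Sampling for Bayesian mixture models: MCMC with polynomial-time mixing. arXiv:1912.05153.

\bibitem[Qin and Hobert(2019)]{qh} Qin, Q. and Hobert, J.~P. (2019). Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. \emph{Ann. Statist.} 47, 2320--2347.

\bibitem[Roberts and Sahu(1997)]{rs} Roberts, G.~O. and Sahu, S.~K. (1997). Updating schemes, correlation structure, blocking and parameterization for the Gibbs sampler. \emph{J. Roy. Statist. Soc. B} 59, 291--317.

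\bibitem[Ruelle(1976)]{ruelle} Ruelle, D. (1976). Zeta-functions for expanding maps and Anosov flows. \emph{Invent. Math.} 34, 231--242.

\bibitem[Sahu and Roberts(1999)]{sr} Sahu, S.~K. and Roberts, G.~O. (1999). On convergence of the EM algorithm and the Gibbs sampler. \emph{Statist. Comput.} 9, 55--64.

\bibitem[Simon(1983)]{simon} Simon, B. (1983). Semiclassical analysis of low lying eigenvalues, I. \emph{Ann. Inst. H. Poincar\'e Sect. A} 38, 295--308.

\bibitem[Tanner and Wong(1987)]{tw} Tanner, M.~A. and Wong, W.~H. (1987). The calculation of posterior distributions by data augmentation. \emph{J. Amer. Statist. Assoc.} 82, 528--540.

\bibitem[van Dyk and Meng(2001)]{vdm} van Dyk, D.~A. and Meng, X.-L. (2001). The art of data augmentation. \emph{J. Comput. Graph. Statist.} 10, 1--50.

\bibitem[Vershynin(2018)]{versh} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

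\bibitem[Xu et al.(2016)]{xhm} Xu, J., Hsu, D. and Maleki, A. (2016). Global analysis of expectation maximization for mixtures of two Gaussians. In \emph{Advances in Neural Information Processing Systems} 29, 2676--2684.

\end{thebibliography}

\end{document}
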